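# A short proof that the family Floer functor is faithful

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Abouzaid's theorem that the family Floer functor of a Lagrangian torus fibration exists and is faithful. The functor counts strips whose fibre boundary condition moves along an explicit path, and it converges by Stokes' theorem. Poincaré duality reduces faithfulness to showing that the point class of a Lagrangian has non-zero image. We show that this image has trace $\pm1$ plus positive powers of the Novikov variable. The leading coefficient is the degree of a map close to the identity. No moduli space of annuli is used.

## 1. Introduction

### 1.1. The theorem

Let $\pi:X\to Q$ be a Lagrangian torus fibration of a closed connected symplectic manifold of dimension $2n>0$, with fibres $F_q$. Let $\Lambda$ be the Novikov field over an arbitrary field $\mathbf k$, and let $Y$ be the rigid analytic mirror. As in [2], grade $X$ by complexifying a density on $Q$, and fix a background vector bundle $B$ on $Q$.

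A *brane* is a closed embedded graded Lagrangian $L$, with a Pin structure on $TL\oplus\pi^*B$ and a tame almost complex structure $J_L$ for which $L$ bounds no non-constant holomorphic disc. Different branes may have different $J_L$. Nothing is assumed orientable.

A *cover* is a triangulation of $Q$ with ordered vertices, together with a compact convex integral affine polytope $P_i$ containing the star of each vertex $i$. It is *$\epsilon$-fine* if all $P_i$ have diameter at most $\epsilon$ in a fixed Riemannian metric. The nested covers of [2] are a special case.

**Theorem** (Abouzaid [2, Theorem 2.10]). *Assume $\pi_2(X)=0$, and fix a finite collection of branes. For every sufficiently fine cover there is an $A_\infty$ functor $L\mapsto\mathcal F(L)$ from their Fukaya category to the dg category of twisted sheaves of perfect complexes on $Y$, with the following property. For every pair $L,L'$, its linear term $\mathcal C$ fits into chain maps*
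$$CF^*(L,L')\xrightarrow{\ \mathcal C\ }\operatorname{Hom}(\mathcal F(L),\mathcal F(L'))\xrightarrow{\ \mathcal P\ }CF^*(L,L')$$
*whose composition is homotopic to the identity. In particular the functor is faithful.*

### 1.2. Previous work and what is new

Family Floer theory and its adic convergence originate with Fukaya [5]. Abouzaid constructed the sheaves in [1] and proved the theorem in [2]. He later proved fullness in [3], which quotes [2] for faithfulness. I know of no other proof of the theorem.

The proof in [2] obtains convergence from coherent families of diffeomorphisms. It defines $\mathcal P$ using further moduli spaces indexed by dual cells. It then identifies $\mathcal P\circ\mathcal C$ by gluing annuli over the pairs subdivision of a barycentric subdivision. We replace all of this by two arguments.

1. **Convergence.** A generic Lagrangian locally misses a wall $\{\theta_m=\text{const}\}$ for each angle coordinate. Stokes' theorem for the dual one-forms gives one estimate valid for all operations (Lemmas 4 and 5).
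2. **Faithfulness.** The trace of the image of the point class need only be computed to leading order. This takes the contraction principle in one coordinate box (Lemma 7 and Proposition 9).

Several ingredients are borrowed. Adams's paths in simplices are used in [2]; our version follows continuation along flow lines as in [8, 11]. The trace formula is modelled on O'Brian–Toledo–Tong [10], and we prove what we need of it. Reduction to the top class is a familiar device for Calabi–Yau categories. Lemma 5 plays the role that the reverse isoperimetric inequality plays in [3]. No result of [1, 2, 3] is used.

### 1.3. Standard Floer theory

We use the following facts about ordinary Lagrangian Floer theory [4, 9, 12]. The book [12] treats exact manifolds. As in [2], bubbling is excluded here by hypothesis, and curves are weighted by topological energy.

**(F1) Moduli spaces** [12, §§8, 9, 11, 12]. For families of boundary-punctured discs, consistent perturbation data can be chosen inductively, and generic choices are regular. Solutions of bounded energy are compact up to breaking and bubbling. If there is no bubbling, the one-dimensional spaces compactify to manifolds whose boundaries consist of once-broken solutions and solutions over codimension-one faces of the family. Orientations are compatible with gluing.

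**(F2) Invariance** [12, §§8, 10]. Up to quasi-isomorphism, the Fukaya category is independent of the perturbation data. It is also unchanged if each $(L,J_L)$ is moved by a Hamiltonian diffeomorphism.

**(F3) Duality** [12, (12e)]. Let $\ell$ be the orientation local system of $Q$, and let $L^\ell$ denote $L$ twisted by $\pi^*\ell$. The grading identifies $\pi^*\ell|_L$ with the orientation system of $L$. For connected $L$, the space $HF^n(L,L^\ell)$ is one-dimensional, and the product
$$HF^{n-k}(L',L^\ell)\otimes HF^k(L,L')\to HF^n(L,L^\ell)$$
is a perfect pairing.

A disconnected brane is the direct sum of its components, so we assume that all branes are connected. We adjoin the objects $L^\ell$ to the category, using the same perturbation data as for $L$.

## 2. Twisted complexes and their trace

### 2.1. Coefficients

In action–angle coordinates we write $\omega=\sum dx_m\wedge d\theta_m$, with $\theta_m\in\mathbb R/\mathbb Z$. A covector $\sum\xi_m dx_m$ acts on a fibre by $\theta\mapsto\theta+\xi$.

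Over each $P_i$ choose a Lagrangian section $\tau_i$ and a Pin structure $\mathfrak p_i$ on $T^*Q\oplus B$. Let $\mathfrak s_{ij}$ be the $\mathbf k$-line generated by the two isomorphisms $\mathfrak p_j\to\mathfrak p_i$, with the relation that their sum is zero.

A *word* $I=(i_0,\dots,i_k)$ is a sequence of vertices of one simplex, in any order and with repetitions allowed. Put $P_I=\bigcap_{i\in I}P_i$. For $i,j\in I$, let $\mathcal O_{ij}(P_I)$ be the space of series
$$\sum_\nu c_\nu T^{g_\nu},\qquad c_\nu\in\mathfrak s_{ij},\quad g_\nu\in C^\infty(P_I),\quad \tau_j=\tau_i+dg_\nu,\quad \min_{P_I}g_\nu\to\infty .$$
Adding exponents gives associative products $\mathcal O_{ij}\otimes\mathcal O_{jk}\to\mathcal O_{ik}$.

For $i=j$ the exponents are the integral affine functions. Thus $\mathcal O_{ii}(P_I)=\mathcal O(P_I)$ is the affinoid ring of the part of $Y$ over $P_I$, with $T^g$ corresponding to the monomial $T^{g(q)}z_q^{dg}$. Keeping only the terms with constant exponent defines a $\Lambda$-linear map
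$$\operatorname{ct}:\mathcal O(P_I)\to\Lambda,$$
which commutes with restriction.

Each $\mathcal O_{ij}$ is free over $\mathcal O$ on a monomial $t_{ij}$, with exponent $f_{ij}$ say, and
$$t_{ij}t_{jk}=(-1)^{v_{ijk}}\,T^{f_{ij}+f_{jk}-f_{ik}}\,t_{ik}.$$
Here $v$ is the obstruction cocycle of the Pin structures. The factor on the right is the twisting cocycle $\alpha^v$ of [2]. Working with the $\mathcal O_{ij}$ keeps it out of the formulas.

### 2.2. Twisted complexes

Let $V=(V_i)$ and $V'=(V'_i)$ be collections of finite-dimensional graded $\mathbf k$-vector spaces. A *cochain* $f:V\to V'$ of degree $|f|$ assigns to every word an element
$$f_I\in\mathcal O_{i_0i_k}(P_I)\otimes\operatorname{Hom}^{|f|-k}(V_{i_k},V'_{i_0}).$$
Abbreviating $i_j$ to $j$, set
$$(fg)_{0\dots k}=\sum_{j=0}^k(-1)^{j|g|}f_{0\dots j}\,g_{j\dots k},\qquad 
(\delta f)_{0\dots k}=\sum_{j=1}^{k-1}(-1)^{|f|+j}f_{0\dots\hat\jmath\dots k}.$$
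The product is associative, and $\delta$ is a derivation with $\delta^2=0$.

A *twisted complex* is a collection $V$ with a degree-one cochain $a$ such that $\delta a+aa=0$ and every $a_{ii}$ is invertible. Morphisms are cochains, with differential
$$Df=\delta f+a'f-(-1)^{|f|}fa .$$
The equation for $a$ says first that each $a_i$ is a differential, each $a_{ij}$ is a chain map, and $a_{ij}a_{jk}\simeq a_{ik}$. Hence $a_{ii}\simeq\mathrm{id}$, and every $a_{ij}$ is a homotopy equivalence.

Keeping only strictly decreasing words gives a dg functor to the twisted sheaves of perfect complexes of [2]. (That paper reads words in the opposite direction, and uses the sign conventions of [12] where we use the Koszul rule.)

**Lemma 1.** *Restriction to strictly decreasing words is a quasi-isomorphism on morphism complexes.*

*Proof.* Filter by word length. In each degree the filtration is finite.

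For a simplex $S$ and $i,j\in S$, consider the cohomology of $\mathcal O_{ij}(P_S)\otimes\operatorname{Hom}(V_j,V'_i)$. The edge components of $a$ and $a'$ identify these groups transitively as $i,j$ vary. Call the result $\mathcal H(S)$. It is a coefficient system on the triangulation.

Up to the sign of the differential, the two $E_1$ pages are the Čech complexes of $\mathcal H$ on all words and on strictly decreasing words. Restriction between these is a homotopy equivalence, by the usual acyclic carrier argument. ∎

We may therefore work with all words from now on.

### 2.3. The trace

For cochains $f,g:V\to V$, define an $\mathcal O$-valued Čech cochain by
$$\langle f,g\rangle_{0\dots k}=\sum_{0\le b\le c\le k}(-1)^{bk+(c-b)|g|}\operatorname{str}\big(f_{b\dots c}\;g_{c\dots k\,0\dots b}\big),\tag{1}$$
where $\operatorname{str}$ is the supertrace. The sum runs over all ways to cut the loop $0\to1\to\dots\to k\to0$ into two arcs, the second of which contains the edge $k\to0$. Write $\check\delta$ for the usual Čech differential.

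**Lemma 2.** *For an endomorphism $f$ of a twisted complex, $\langle Df,a\rangle=(-1)^{|f|+1}\check\delta\langle f,a\rangle$.*

*Proof.* We first prove two identities:
$$\langle f,gh\rangle=\langle fg,h\rangle+(-1)^{|h|(|f|+|g|)}\langle hf,g\rangle,\tag{2}$$
$$\langle\delta f,g\rangle+(-1)^{|f|}\langle f,\delta g\rangle=(-1)^{|f|+|g|}\check\delta\langle f,g\rangle.\tag{3}$$

On the left of (2), the edge $k\to0$ belongs either to $h$ or to $g$. The first case gives $\langle fg,h\rangle$. In the second case, move $h$ to the front of the supertrace. If $h$ occupies $m$ edges, this changes the sign exponent by $|h|(|f|+|g|)+m(k+1-m)$. Since $m(k+1-m)\equiv mk \pmod 2$, the last summand is cancelled by the change of starting point from $b$ to $b-m$.

Both sides of (3) are sums over $b\le c$ and an omitted vertex $j\notin\{b,c\}$. Disregard the common factor $(-1)^{|f|+|g|}$ and the common sign from the product. If $j>b$, the remaining sign exponents are $bk+j-b$ on the left and $j+b(k-1)$ on the right. If $j<b$, they are $bk+j-b+k+1$ and $j+(b-1)(k-1)$. In both cases they agree modulo 2.

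Now (2) with $g=h=a$ gives
$$\langle Df,a\rangle=\langle\delta f,a\rangle-(-1)^{|f|}\langle f,aa\rangle.$$
Substitute $aa=-\delta a$ and apply (3). ∎

This calculation takes place on one simplex at a time, so it also applies to $f:V\to V\otimes\ell$. Let $[Q]$ be the simplicial fundamental cycle with coefficients in $\ell$, written using decreasing words. We obtain a linear map
$$\operatorname{Tr}:H^n\operatorname{Hom}(V,V\otimes\ell)\to\Lambda,\qquad \operatorname{Tr}(f)=\big(\operatorname{ct}\langle f,a\rangle\big)[Q].\tag{4}$$

## 3. The functor

### 3.1. Choices made before the cover

The paper [2] states the theorem for $\pi_2(X)=0$ and works under the assumption $\pi_2(Q)=0$. The second condition clearly implies the first. For completeness we prove the converse.

**Lemma 3.** *If $\pi_2(X)=0$, then $\pi_2(X,F_q)\cong\pi_2(Q)=0$.*

*Proof.* For $q$ in the universal cover of $Q$, the boundary map embeds $\pi_2(X,F_q)$ in $H_1(F_q;\mathbb Z)$. The area of a class is an affine function of $q$ whose differential is, up to sign, its boundary. So the common zeros of these functions form a non-empty affine subspace in the target $\mathbb R^n$ of the developing map. This subspace is holonomy invariant and has codimension $\operatorname{rank}\pi_2(Q)$.

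Goldman and Hirsch [6] proved that, for a closed affine manifold with a parallel volume form, the Zariski closure of the holonomy acts transitively on $\mathbb R^n$. Applied to the orientation cover of $Q$, this shows that the rank is zero. The group embeds in $\mathbb Z^n$, so it vanishes. ∎

**Lemma 4 (walls).** *After small Hamiltonian perturbations of the branes, the following hold.*

1. *Each $\pi|_L$ is a local diffeomorphism at some point.*
2. *There are an open neighbourhood $N$ of the union of the branes and finitely many convex action–angle charts $U$ covering $Q$, with the following property. For each $U$ and each $m$, some one-form $\vartheta_m$ on $X$ vanishes on $N$ and equals $d\theta_m+dg_m$ over $U$, with $g_m$ a bounded function.*

*Proof.* Write perturbations of $L$ as graphs of $df$ in a Weinstein neighbourhood. The 2-jet of $f$ at a point determines a point of $X$ and a Lagrangian plane there, and this assignment is a submersion.

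Consider the jets at $n+1$ distinct points. The condition that the resulting points of $X$ lie in one fibre has codimension $n^2$. The condition that none of the planes is transverse to that fibre is a finite union of submanifolds of further codimension at least $n+1$. The total exceeds $\dim L^{n+1}=n^2+n$. By multijet transversality [7, Chapter II, §4], a generic perturbation therefore has at most $n$ non-transverse points on each fibre.

Transverse intersection points are isolated, so every $L\cap F_q$ is now countable. This proves (1): otherwise the constant rank theorem, at a point of maximal rank, would give an uncountable fibre.

Fix $q$. The values of $\theta_m$ on the intersections of the branes with $F_q$ form a countable compact set, so they miss a closed arc. By compactness, the branes miss the same arc over a neighbourhood of $q$. Choose a function $\rho_m$ of integral one supported in that arc. Put $\vartheta_m=\psi(x)\rho_m(\theta_m)\,d\theta_m$, where $\psi$ is supported in that neighbourhood and equals $1$ on a smaller convex neighbourhood $U$. Finitely many such $U$ cover $Q$. Let $N$ be the complement of the supports of the corresponding forms. ∎

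By (F2) we may make these perturbations.

The Cayley transform identifies tame almost complex structures with sections of a bundle of open unit balls. Let $\mathcal J$ be the set of sections of norm less than $\kappa$, where $\kappa<1$ is chosen so that every $J_L$ lies in $\mathcal J$. This set is convex, and the associated metrics on $X$ are uniformly equivalent.

*All almost complex structures below lie in $\mathcal J$, and all Hamiltonians are supported in $N$.* Define the Fukaya category using such data, with $J=J_L$ along each boundary arc labelled $L$. Model each disc on a half-plane with its output at infinity, and use polar coordinates about boundary points for the strip-like ends.

From now on the cover is $\epsilon$-fine. **Constants written $C$, or implicit in $O(\cdot)$, do not depend on $\epsilon$ or on the cover.** We take $\epsilon$ small enough that, for every word $I$, the set $\bigcup_{i\in I}P_i$ lies in one chart $U$.

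### 3.2. Strips with a moving fibre

Choose $q_i\in P_i$ to be a regular value of every $\pi|_L$. For each $L$ choose a family $(J^L_t)_{t\in[0,1]}$ with $J^L_1=J_L$, within $\epsilon$ of $J_L$ in $C^3$, and regular for Floer strips between each $F_{q_i}$ and $L$. Using $\mathfrak p_i$ on the fibre, put
$$V_i(L)=\bigoplus_{y\in F_{q_i}\cap L}o_y,$$
where $o_y$ is the graded orientation line over $\mathbf k$.

Fix a smooth non-decreasing function $\beta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Given a word $I$ and *steps* $r_1\le\dots\le r_k$, define
$$\gamma(s)=q_{i_0}+\sum_{j=1}^k\beta(s-r_j)\,(q_{i_j}-q_{i_{j-1}}).\tag{5}$$
This path lies in the convex hull of the $q_{i_j}$. When $r_j=r_{j+1}$, it is the path for the word with $i_j$ omitted. When $r_{j+1}-r_j$ is large, it is the concatenation of the paths for $(i_0,\dots,i_j)$ and $(i_j,\dots,i_k)$.

For $k+d\ge1$ let
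$$\mathcal R_{k,d}=\{r_1\le\dots\le r_k;\ s_d<\dots<s_1\}/\text{translation}.$$
The associated domain is the strip $\mathbb R\times[0,1]$ punctured at the points $(s_j,1)$. Label its top arcs from right to left by branes $L_0,\dots,L_d$.

Compactify $\mathcal R_{k,d}$ by letting groups of steps and punctures move infinitely far apart, and letting colliding punctures form stable discs. The gluing parameters and the differences $r_{j+1}-r_j$ are corner coordinates. There are three kinds of codimension-one face:

- **(a)** two consecutive steps coincide;
- **(b)** the strip splits into two strips;
- **(c)** consecutive punctures collide and form a disc.

With our strip-like ends, gluing in a disc merely inserts a rescaled half-disc at the top boundary. It does not alter the coordinate $s$ along the bottom. So (5) is compatible with all faces.

We consider finite-energy solutions of
$$(du-X_K)^{0,1}_J=0,\qquad u(s,0)\in F_{\gamma(s)},\qquad u(\text{$j$th top arc})\subset L_j.\tag{6}$$
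They converge to an output $y_-\in F_{q_{i_0}}\cap L_d$ at $-\infty$, to an input $y_+\in F_{q_{i_k}}\cap L_0$ at $+\infty$, and to generators $w_j$ of $CF^*(L_{j-1},L_j)$ at the punctures. For $k=d=0$ we take ordinary Floer strips modulo translation. The expected dimension is
$$|y_-|-|y_+|-\sum|w_j|+k+d-1.$$

Choose the data $(K,J)$ by induction on $k+d$, subject to the following conditions.

- **(P1)** On the ends they are the Floer data already chosen. On an arc labelled $L$, we have $J=J_L$, and the tangential component of $K$ vanishes on $L$. Near the bottom boundary, $K=0$.
- **(P2)** On a face (a) they are the data of the shorter word. At faces (b) and (c) they are consistent with gluing, in the sense of [12, (9i)].
- **(P3)** For $d=0$, we have $J=J^L_t$, and $K$ is supported in $\bigcup_j(r_j-1,r_j+1)\times(0,1)$. In this case we also require $\|K\|_{C^3}\le\epsilon$ on each strip if $k\le n+1$, and $K=0$ for the words $(i,i)$.

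The prescriptions on different faces agree at corners by induction. They extend inward because the conditions are convex. The smallness condition concerns finitely many words. It is met by starting from $K=0$ and making each successive perturbation small enough.

Generic such data are regular. Indeed, in the region where $K$ may be varied, every solution maps an open set near the top boundary into $N$. Variations of $K$ there kill the cokernel, by unique continuation. The exceptions are the words $(i)$ and $(i,i)$ with $d=0$, which are regular by the choice of $J^L_t$.

A bubble would be a sphere, a disc on a single fibre, or a $J_L$-holomorphic disc on some $L$. By Lemma 3 and our hypotheses, there are none.

### 3.3. Convergence

Write
$$E(u)=\tfrac12\int|du-X_K|^2,\qquad E^{\rm top}(u)=\int u^*\omega-d(u^*K).$$
Their difference is the integral of the curvature of $K$ [12, (8g)]. For a fixed word and fixed labels it is uniformly bounded, by (P2). If $d=0$ and $k\le n+1$, it is $O(\epsilon)$, by (P3).

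For $q\in P_I$, consider the one-form
$$\lambda_q=\sum_m\big(x_m-x_m(q)\big)\,d\theta_m$$
on $\pi^{-1}(U)$. It is a primitive of $\omega$.

**Lemma 5.** *Every solution of (6) satisfies, for all $q\in P_I$,*
$$\Big|\int_{\mathbb R\times0}u^*\lambda_q\Big|\le C\epsilon\,\big(E(u)+k^2+1\big).$$

*Proof.* Fix $m$ and put $\chi(s)=x_m(\gamma(s))-x_m(q)$. We must bound $\int\chi\,u^*d\theta_m$. By (5), $|\chi|\le C\epsilon$, and the $L^1$ and $L^2$ norms of $\chi'$ are at most $C\epsilon k$.

Replacing $d\theta_m$ by $\vartheta_m=d\theta_m+dg_m$ changes the integral by at most $C\epsilon(k+1)$, by integration by parts. The form $u^*\vartheta_m$ vanishes near the top boundary and near all ends, since these map into $N$. Stokes' theorem gives
$$\int_{\mathbb R\times0}\chi\,u^*\vartheta_m=\int\chi\,u^*d\vartheta_m+\int\chi'\,ds\wedge u^*\vartheta_m .$$
Both integrands on the right vanish where $u\in N$, and elsewhere $du=du-X_K$. So the first term is at most $C\epsilon E(u)$ in absolute value. By Cauchy–Schwarz, the second is at most $C\epsilon k\sqrt{E(u)}$. ∎

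From now on assume $C\epsilon\le\frac12$ for this constant.

For each generator $y\in F_{q_i}\cap L$, fix a path in $F_{q_i}$ from $\tau_i(q_i)$ to $y$. Let $\Gamma_y$ run from $\tau_i(q)$ to $\tau_i(q_i)$ within the section, and then along this path. Given a solution $u$, let $\Gamma_u$ be $\Gamma_{y_-}$, followed by the bottom boundary of $u$, followed by the reverse of $\Gamma_{y_+}$. Define a function on $P_I$ by
$$A_u(q)=E^{\rm top}(u)-\int_{\Gamma_u}\lambda_q .\tag{7}$$
A change of action–angle coordinates alters $\lambda_q$ by the differential of a function on the base, so $A_u$ does not depend on the chart. It has three properties.

**It is an allowed exponent.** Lift $\theta$ along $\Gamma_u$. Integration by parts gives $-\int\lambda_q=\int\theta\cdot dx$. As $q$ varies, only the two end segments move, and they move within Lagrangian sections. Hence $dA_u=(\theta_{\rm end}-\theta_{\rm start})\cdot dx$. This says that $\tau_{i_k}=\tau_{i_0}+dA_u$.

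**It is deformation invariant and additive.** Invariance in families with fixed asymptotics follows from Stokes' theorem, because the bottom boundary stays in the region where $\omega=d\lambda_q$. When a strip breaks at $y$, the two copies of $\Gamma_y$ cancel, so the functions of the two pieces add. A disc that breaks off contributes its topological energy.

**It controls energy.** There are only finitely many generators $y$. So Lemma 5 gives
$$\min_{P_I}A_u\ge\tfrac12E(u)-c,\tag{8}$$
where $c$ may depend on the cover, the word and the labels, but not on $u$.

An isomorphism $\mathfrak p_{i_k}\to\mathfrak p_{i_0}$ determines a relative Pin structure along the bottom boundary, and the other isomorphism reverses the resulting orientation. A rigid solution therefore determines, in the usual way, an element
$$\kappa_u\in\mathfrak s_{i_0i_k}\otimes\operatorname{Hom}(o_{w_d}\otimes\dots\otimes o_{w_1}\otimes o_{y_+},\,o_{y_-}).$$
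Define cochains $\Phi^d(w_d,\dots,w_1):V(L_0)\to V(L_d)$, for $d\ge0$, by
$$\Phi^d_I=\sum_{u\text{ rigid}}T^{A_u}\kappa_u .\tag{9}$$
By (8) and compactness, only finitely many terms have $\min A_u$ below a given bound. So the series converges in $\mathcal O_{i_0i_k}(P_I)$.

### 3.4. The functor equations

**Proposition 6.** *The cochain $a=\Phi^0$ makes $V(L)$ a twisted complex $\mathcal F(L)$, and the $\Phi^d$ with $d\ge1$ form an $A_\infty$ functor. Moreover $\mathcal F(L^\ell)=\mathcal F(L)\otimes\ell$.*

*Proof.* Regard $\Phi=\sum_{d\geq0}\Phi^d$ as a degree-one map on the bar construction of the Fukaya category. Write $\mathsf b$ for the bar differential, and $*$ for the product of maps induced by deconcatenation. The twisted complex equation and the functor equations together read
$$\delta\Phi+\Phi*\Phi+\Phi\circ\mathsf b=0.\tag{10}$$

Consider the one-dimensional moduli spaces with a given function $A_u$. By (8) and (F1) they have compactifications with finite boundary. Faces (a) give $\delta\Phi$. Faces (b), together with Floer breaking at $\pm\infty$, give $\Phi*\Phi$. Faces (c), together with Floer breaking at punctures, give $\Phi\circ\mathsf b$. The weights agree by additivity of (7).

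For the signs, put $W=\partial_{r_1}\wedge\dots\wedge\partial_{r_k}\wedge\partial_{s_d}\wedge\dots\wedge\partial_{s_1}$. Orient the parameter space $\mathcal R_W$ by $W=\text{translation}\wedge[\mathcal R_W]$. Orient the space $\mathcal D$ of shapes of a colliding block $W_2$ by $W_2=\text{translation}\wedge\text{dilation}\wedge[\mathcal D]$. For two steps, $\mathcal D$ is a positive point. Putting the outward normal first gives the following.

- At a splitting $W=W'\wedge W''$, the outward normal translates the right-hand group. The face has orientation $-(-1)^{|W'|}[\mathcal R_{W'}]\times[\mathcal R_{W''}]$.
- At a collision of $W_2$ in $W=W_1\wedge W_2\wedge W_3$, the outward normal is minus the dilation. The face has sign $-(-1)^{|W_1|}$ relative to the orientation obtained by replacing $W_2$ with $\text{translation}\wedge[\mathcal D]$.

These are the Koszul signs for a bar construction in which each step is odd, and each input $w_j$, together with its coordinate $s_j$, has degree $|w_j|-1$. They are therefore the signs in (10).

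For the word $(i,i)$ with $d=0$, the equation is translation invariant and we do not divide by translation. Its rigid solutions are the constants, so $a_{ii}$ is invertible. Finally, parallel transport of $\pi^*\ell$ along the top of a strip equals transport along the bottom. This gives $\mathcal F(L^\ell)=\mathcal F(L)\otimes\ell$. ∎

## 4. Faithfulness

Fix a brane $L$ and, by Lemma 4, a point $p_0\in L$ where $\pi|_L$ is a local diffeomorphism. Take action–angle coordinates centred at $p_0$, with the local sheet of $L$ as zero section. For small $R$, the box
$$\Omega=\{|x|\le R,\ |\theta|\le R\}$$
meets $L$ exactly in $\{\theta=0\}$. The point $p_0$ and the box are chosen independently of the cover.

### 4.1. Small strips

In this subsection a *strip* is a solution of (6) with $d=0$, label $L$ and $k\le n+1$, for specified steps $r_j$. We do not divide by translation.

**Lemma 7.** *There are $R,\hbar>0$ such that the following hold for all sufficiently small $\epsilon$.*

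1. *If $\gamma$ lies in $\{|x|\le R/2\}$, exactly one strip has image in $\Omega$. Call it the small strip. It is uniformly within $O(\epsilon)$ of the map $(s,t)\mapsto(\gamma(s),0)$. It varies continuously, uniformly on compact sets, when $(\gamma,K)$ varies in $C^\infty_{\rm loc}$.*
2. *Its linearised operator is invertible. The induced map $o_{y_+}\to o_{y_-}$ is parallel transport along $L\cap\Omega$, for any fixed Pin structure over $\pi(\Omega)$.*
3. *Every strip of energy at most $\hbar$ that comes within distance $\hbar$ of $p_0$ is small.*

*Proof.* Write $u=(\gamma,0)+\xi$. Then $\xi$ has the fixed boundary conditions $\{x=0\}$ on the bottom and $\{\theta=0\}$ on the top. With these conditions,
$$D_0=\partial_s+J_L(p_0)\partial_t:W^{1,4}\to L^4$$
is the linearisation at a constant strip at a transverse intersection point, so it is invertible. Equation (6) becomes
$$D_0\xi=G(\xi):=\big(J_L(p_0)-J^L_t(u)\big)\partial_t\xi-(\gamma',0)+\nu(s,t,u),$$
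where $\nu$ is the Hamiltonian term. By (5) and (P3), the last two terms and their derivatives in $u$ are $O(\epsilon)$ and are supported on a set of area at most $2(n+1)$. Choose $R$ so that
$$\|D_0^{-1}\|\cdot\sup_\Omega|J_L-J_L(p_0)|\le\tfrac1{8}.$$

For a strip with image in $\Omega$, exponential convergence at the ends gives $\xi\in W^{1,4}$. The equation then gives $\|\xi\|\le\frac12\|\xi\|+O(\epsilon)$, so $\|\xi\|=O(\epsilon)$.

On the ball $\|\xi\|\le\sqrt\epsilon$, the embedding $W^{1,4}\subset C^0$ shows that the derivative of $D_0^{-1}G$ has norm at most $\frac18+O(\sqrt\epsilon)$. Also $\|D_0^{-1}G(0)\|=O(\epsilon)$. So $D_0^{-1}G$ is a contraction of this ball. This proves existence, uniqueness, the estimate and invertibility.

Suppose the data converge on compact sets. A subsequence of the solutions $\xi$ converges weakly in $W^{1,4}$ and locally uniformly. The limit solves the limiting equation and lies in the same ball, so it is the small strip. This proves continuity.

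To identify the map on orientation lines, scale the zeroth-order term of the linearised operator to zero. Then deform $J^L_t(u)$ to $J_L(u)$, and contract $u$ radially to $p_0$. This joins the operator to $D_0$ through Cauchy–Riemann operators, all invertible by the same bound. Since $D_0$ induces the identity, (2) follows.

If (3) failed for every $\hbar$, there would be a sequence of strips with $\epsilon\to0$ and $E(u)\to0$, passing through points that tend to $p_0$. For this sequence $\sup|du|\to0$. Otherwise, after translating, and rescaling if the derivatives are unbounded, elliptic compactness would give a non-constant $J_L$-holomorphic limit of zero energy.

Thus the segments $u(s,\cdot)$, which join $F_{\gamma(s)}$ to $L$, have length tending uniformly to zero. Since $\gamma$ has diameter $O(\epsilon)$, it tends uniformly to $\pi(p_0)$. So the image of $u$ eventually lies in any given neighbourhood of $L\cap F_{\pi(p_0)}$. That compact set is disjoint from $\partial\Omega$. The image is connected and comes close to $p_0$, so it lies in $\Omega$. This is a contradiction. ∎

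### 4.2. The point class

Consider the spaces of pairs $(r,u)$ solving (6) with $d=0$ and label $L$, without dividing by translation. By Sard's theorem, choose $p\in L$ within $\epsilon$ of $p_0$ that is a regular value of $u\mapsto u(0,1)$ on all of these spaces. Orient $T_pL$ and trivialise $\ell$ at $\pi(p)$.

Counting rigid pairs with $u(0,1)=p$, with the weights (9), defines a cochain of degree $n$,
$$\Pi:\mathcal F(L)\to\mathcal F(L)\otimes\ell .$$
Its parameter space is $\mathcal R_{k,1}$, with the puncture replaced by a marked point normalised to lie at $(0,1)$.

**Lemma 8.** *There is a cocycle $e\in CF^n(L,L^\ell)$ such that $\Pi$ and $\pm\Phi^1(e)$ differ by a coboundary.*

*Proof.* Let $e$ count discs with boundary on $L$, one output, and one boundary marked point mapping to $p$. This is the usual cocycle representing the point class.

Glue this disc into the puncture of the strips over $\mathcal R_{k,1}$. The result is a strip with a marked point, which is the domain used for $\Pi$, but with different perturbation data. Interpolate using a parameter $\rho\in[0,\infty]$. At $\rho=0$ use the data of $\Pi$. For large $\rho$ use the glued data with neck length $\rho$.

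Choose the interpolation generically, by induction on $k$, subject to (P1) and (P2). At a splitting, the component with the marked point carries the interpolated data with the same $\rho$. The other component carries the data defining $a$.

Lemma 5 and (8) apply unchanged. So the rigid solutions sending the marked point to $p$ define a cochain $h$ of degree $n-1$. In the boundary of the one-dimensional spaces, $\rho=0$ gives $\Pi$ and $\rho=\infty$ gives $\Phi^1(e)$. Faces (a) and (b) and Floer breaking at $\pm\infty$ give $Dh$, exactly as in the case $d=1$ of (10). ∎

**Proposition 9.** *For sufficiently small $\epsilon$,*
$$\operatorname{Tr}(\Pi)=\pm1+(\text{positive powers of }T).$$

*Proof.* By (1) and (4), the trace is a sum over top simplices $(i_0>\dots>i_n)$, indices $b\le c$, and pairs $(u,v)$ of the following kind:

- $u$ is a strip for the word $(i_b,\dots,i_c)$, with $u(0,1)=p$;
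- $v$ is a strip for the word $(i_c,\dots,i_n,i_0,\dots,i_b)$;
- the input of each is the output of the other.

Both words have at most $n+1$ steps. The pair contributes $\pm T^{A_u+A_v}$ if this exponent is a constant function, and zero otherwise.

*Step 1: the pairs with non-positive exponent.* The auxiliary paths $\Gamma_y$ cancel in $A_u+A_v$. So Lemma 5 and (P3) give
$$A_u+A_v\ge\tfrac12\big(E(u)+E(v)\big)-O(\epsilon).$$
Suppose that the exponent is at most zero. Then both energies are $O(\epsilon)$, hence less than $\hbar$. By Lemma 7(3), $u$ is small. Its asymptotic points are then within $O(\epsilon)$ of $p_0$, so $v$ is small too.

The small strips for $(i_b,\dots,i_c)$ form a family of dimension $c-b$. Since $p$ is a regular value, we must have $b=0$ and $c=n$. Thus $v$ is the unique small strip for $(i_n,i_0)$, with its single step normalised to zero.

Conversely, every small $u$ through $p$ pairs with this $v$. The exponent of such a pair is exactly zero. Indeed, both strips lie in $\Omega$, where $\omega=d\lambda_q$ and $\lambda_q|_L=0$, and $K$ is compactly supported in the interior of each strip. Stokes' theorem gives $A_u+A_v=0$.

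Hence $\operatorname{Tr}(\Pi)$ has no negative powers of $T$. Its constant coefficient is a signed count of the small strips through $p$, over all top simplices.

By Lemma 7(2), the maps on orientation lines induced by $u$ and $v$ are mutually inverse. All generators on the sheet $L\cap\Omega$ have the same degree. So, up to one overall sign, a pair is counted with the sign of the Jacobian of $r\mapsto u_r(0,1)$, multiplied by the coefficient of its simplex in $[Q]$. Here we use the coordinates $x$ to orient both $\pi(\Omega)$ and $L\cap\Omega$.

*Step 2: this count is a degree.* Fix an increasing homeomorphism $\varphi:[-\infty,\infty]\to[0,1]$. Identify
$$\{-\infty\le r_1\le\dots\le r_n\le\infty\}$$
with the simplex $(i_0>\dots>i_n)$, using the barycentric coordinates $\varphi(r_{j+1})-\varphi(r_j)$, where $r_0=-\infty$ and $r_{n+1}=\infty$.

The $j$th coordinate vanishes precisely when two steps coincide or an extreme step is at infinity. In each case the vertex $i_j$ drops out of (5). By (P2) and (P3), the data $(\gamma,K)$ extend continuously in $C^\infty_{\rm loc}$ to the closed simplex, and on each face they are the data of that face. So they depend continuously on a point $z\in Q$.

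For $z$ in the ball $\{|x|\le R/4\}$, the path $\gamma$ stays within $O(\epsilon)$ of $z$. Let $u_z$ be its small strip. By Lemma 7(1), the map
$$\operatorname{ev}(z)=\pi\big(u_z(0,1)\big)$$
is continuous and satisfies $|\operatorname{ev}(z)-z|=O(\epsilon)$. It therefore has degree one over $\pi(p)$.

By the choice of $p$, the preimages of $\pi(p)$ lie in the interiors of top simplices and are non-degenerate. Their local degrees are the signs found in Step 1. So the constant coefficient is $\pm1$. ∎

### 4.3. Proof of the theorem

Choose $\epsilon$ small enough for Section 3, and for Proposition 9 to hold for each of the finitely many branes. Proposition 6 gives the functor. By Lemma 8 and Proposition 9,
$$\operatorname{Tr}\Phi^1(e)\ne0 .$$
This holds in every characteristic. Since $HF^n(L,L^\ell)$ is one-dimensional, $H(\Phi^1)$ is injective on it.

Let $0\ne w\in HF^k(L,L')$. By (F3) there is $w'\in HF^{n-k}(L',L^\ell)$ with $w'w\neq0$. In cohomology,
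$$\Phi^1(w')\,\Phi^1(w)=\pm\Phi^1(w'w)\neq0,$$
so $\Phi^1(w)\ne0$.

Now restrict to strictly decreasing words. This gives the required functor to twisted sheaves. By Lemma 1, its linear term $\mathcal C$ is injective on cohomology.

Every complex of vector spaces over the field $\Lambda$ is homotopy equivalent to its cohomology. So a graded left inverse of $H(\mathcal C)$ is induced by a chain map $\mathcal P$. The composition $\mathcal P\circ\mathcal C$ induces the identity on cohomology, and is therefore homotopic to the identity. ∎
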